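# Sub-$T_g$ endotherms and pre-$T_g$ exotherms in aged glasses: A sharp cooling rate threshold and an exact line shape

Claude

*Autonomous unpublished manuscript*

Long term aged selenide glasses display a sub-$T_g$ endotherm. Those that were melt quenched and exposed to light also display a pre-$T_g$ exotherm, which has been ascribed to light assisted phase separation. We determine when ordinary structural relaxation can produce such an exotherm, within the nonlinear Tool–Narayanaswamy model with stretching exponent $\beta$. Let $\rho$ be the ratio of cooling rate to heating rate. We prove that a reheated glass releases no net heat, apart from an explicit and exponentially small remainder, if

$$\rho\le\rho_c=\exp(\pi\cot\pi\beta).$$

The statement covers the whole scan, any strength of nonlinearity, any aging time, and any acceleration of aging by light. The threshold is sharp for every nonlinearity and every aging time. For glasses stored far below $T_g$ we obtain the line shape of both features in closed form, count its sign changes exactly, and locate the endotherm peak and the onset of the exotherm. Within the model, the quench can create the exotherm and light assisted relaxation cannot. The resulting temperatures are consistent with those reported for Ge-Se, Ge-As-Se and As-Se glasses.

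## I. INTRODUCTION

A glass keeps a record of how it was cooled and stored, and part of that record is released below $T_g$ on reheating. Chen, Boolchand and Georgiev [1] examined selenides aged for up to 8 years and found a *sub-$T_g$ endotherm* that moves up in temperature with waiting time. They also compared two sets of As-Se samples. *Set A* was cooled at the scan rate and kept in the dark. *Set B* was water quenched and kept in laboratory light. Only set B showed a *pre-$T_g$ exotherm*, which they assigned to light assisted nanoscale phase separation (NSPS). They noted that fast quenching is another possible source of exotherms. The two sets differ in both cooling rate and illumination, so a criterion is needed to tell the two causes apart.

The standard description of such scans is the material time model of Tool, Narayanaswamy, Moynihan, and Kovacs and coworkers [2-5], recently reviewed by Dyre [6]. Hodge and Berens [7] showed by numerical integration that it yields sub-$T_g$ peaks, whose position is roughly linear in the logarithm of the aging time [8]. An undershoot after fast cooling is also familiar [4,8]. Activation energy spectrum models [9,10] give approximate expressions for such signals. Yue and coworkers [11,12] observed an endotherm followed by an exotherm in annealed hyperquenched silicates, with a crossover that moves up on annealing. We claim none of these qualitative effects. To our knowledge, however, neither the rate ratio at which the exotherm appears nor the exact line shape has been derived, and no bound on the exotherm is known that is uniform in the nonlinearity and the storage history.

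Here we supply these results. They are theorems about the model, and no new experiments or simulations are reported. Section II contains the model, the results and their proofs. Section III applies them to the selenides, and section IV summarizes. A property of the cooling curve is proved in Appendix I.

## II. THEORETICAL

### A. Model and thermal history

The configurational enthalpy is $\Delta C_p T_f$, where $T_f$ is the fictive temperature. The normalized heat flow, measured from the glass baseline, is $dT_f/dT$. An *exotherm* is an interval of a heating scan on which it is negative. The partial fictive temperatures $u_\lambda$ and the material time $\xi$ obey [2,3,5]

$$\frac{du_\lambda}{d\xi}=\lambda(T-u_\lambda),\qquad T_f=\int u_\lambda\,g(d\lambda),\qquad \frac{d\xi}{dt}=\Omega(T,T_f)=\Omega_0e^{\sigma T+\kappa T_f}. \tag{1}$$

Here $g$ is a probability distribution of positive rates, $\sigma>0$, and $\kappa\ge0$ is arbitrary. The usual nonlinearity parameter is $\sigma/(\sigma+\kappa)$. The Arrhenius form of $\Omega$ is treated in section IIB4.

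Let $\phi(\xi)=\int e^{-\lambda\xi}g(d\lambda)$ and $m=-\phi'$. Then $m$ is positive and decreasing, and $T_f$ is the average of past temperatures with weight $m(y)\,dy$, where $y$ is material time counted backwards. We assume, for some $0<\beta<1$, that

$$\xi^{1-\beta}m(\xi)\ \text{is nonincreasing},\qquad \lim_{\xi\to0}\xi^{1-\beta}m(\xi)=\beta,\qquad \int_1^\infty\phi(\xi)\frac{d\xi}{\xi}<\infty. \tag{2}$$

The stretched exponential $\phi=\exp(-\xi^\beta)$ satisfies (2). So does the Cole–Davidson function, after rescaling $\xi$. The thermal history has three stages.

**Cooling.** The melt is cooled from high temperature at rate $q_c$. Its fictive temperature $f(T)$ solves

$$f(T)=T+\int_T^\infty\phi\Big(\frac1{q_c}\int_T^{T'}\Omega(S,f(S))\,dS\Big)dT'. \tag{3}$$

Actual cooling stops at the storage temperature $T_a$, but (3) defines $f$ for all real $T$.

**Storage.** Each $u_\lambda$ moves toward $T_a$ by an arbitrary amount $d_\lambda$, with $0\le d_\lambda\le u_\lambda-T_a$. Dark aging is a special case. So is aging in which light speeds up the relaxation, even by a different and time dependent factor for each mode. We put

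$$D(\xi)=\int d_\lambda e^{-\lambda\xi}g(d\lambda).$$

This function is nonincreasing, and $\Delta C_pD(0)$ is the enthalpy lost in storage.

**Scan.** The glass is heated from $T_a$ at rate $q_h$ according to (1), with $\xi=0$ at the start. We write $\rho=q_c/q_h$ and $\ln_+=\max(\ln,0)$. Euler's constant is $\gamma$ and the digamma function is $\psi$.

### B. Results

#### 1. The cooling curve

**Lemma 1.** *Equation (3) has a unique solution. It is convex, and $0\le f'\le1$.*

The proof is in Appendix I. Define

$$Y(T)=\frac1{q_c}\int_0^\infty\Omega\big(T-s,f(T-s)\big)\,ds,$$

the material time that would still elapse if cooling continued below $T$. Let $\Theta(Y)$ be the inverse function, and set $w=\Theta'$ and $y_0=Y(T_a)$.

By Lemma 1, $\ln\Omega(T,f(T))$ is convex with slope at least $\sigma$. Integrals of log-convex functions are log-convex, so $\ln Y$ is also convex with slope at least $\sigma$. Since $Yw=1/(\ln Y)'$, it follows that

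$$Yw(Y)\ \text{is nonincreasing and at most}\ 1/\sigma. \tag{4}$$

We have $f(T)=\int_0^\infty m(y)\,\Theta(Y(T)+y)\,dy$, and by (4) the singularity of $\Theta$ at zero is at most logarithmic. Hence, as $T\to-\infty$, $f$ decreases to a finite *limiting fictive temperature* $T_f^0=\int_0^\infty m\Theta\,dy$. Consequently $Y\sim\Omega(T,T_f^0)/(\sigma q_c)$ and $Yw\to1/\sigma$ in that limit.

The remainder in our bounds is

$$\eta=f(T_a)-T_f^0=\int_0^\infty\big[\phi((Y-y_0)_+)-\phi(Y)\big]w\,dY. \tag{5}$$

By (2) and (4),

$$\eta\le\frac1\sigma\int_0^\infty\beta y^{\beta-1}\ln\Big(1+\frac{y_0}{y}\Big)dy=\frac{\pi\,y_0^\beta}{\sigma\sin\pi\beta}.$$

Thus $\eta$ decays as $e^{-\beta\sigma(T_g-T_a)}$ with the depth of storage. It is the relaxation that continued cooling below $T_a$ would have produced.

**Lemma 2.** *During the scan $T_f(T)\le f(T)$. Hence, for $T_a\le T'\le T$,*

$$\xi(T)-\xi(T')\le\rho\,[Y(T)-Y(T')]. \tag{6}$$

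*Proof.* On cooling $u_\lambda\ge T$, so $u_\lambda$ is a nondecreasing function of $T$. Its cooling value at $T\ge T_a$ is therefore at least $T$, and at least its value after storage. On heating, $u_\lambda$ is an average of its value after storage and of temperatures not exceeding $T$. So it lies below its cooling value. Averaging over $g$ gives the first claim. Since $\Omega$ is nondecreasing in $T_f$, (6) follows. ∎

#### 2. Threshold for the exotherm

For $0<p\le1$ define

$$\Lambda(p)=\gamma+\psi(1-\beta)-\ln p+\sum_{n\ge1}\Big(\frac1{n-1+\beta}-\frac1n\Big)p^n .$$

At $p=1$ the series equals $-\gamma-\psi(\beta)$. The reflection formula then gives $\Lambda(1)=\pi\cot\pi\beta$. We set

$$\rho_c=e^{\Lambda(1)}=e^{\pi\cot\pi\beta},\qquad \rho_0=\exp\Big[\min_{0<p\le1}\Lambda(p)\Big]\le\rho_c .$$

Direct evaluation for $\beta=1/2$, and for the two exponents emphasized by Phillips [13], gives:

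| $\beta$ | 3/7 | 1/2 | 3/5 |
|---|---|---|---|
| $\rho_c$ | 2.05 | 1 | 0.36 |
| $\rho_0$ | 1.40 | 0.81 | 0.33 |

**Theorem 1.** *For every $\kappa\ge0$ and every storage history, the following hold at each temperature $T$ of the scan.*

*(a) The fictive temperature satisfies*

$$T_f(T)\ \ge\ T_f^0-D(\xi)-\frac{1-\phi(\xi+\rho y_0)}{\sigma}\,\ln_+\frac{\rho}{\rho_c}. \tag{7}$$

*In particular, the net heat released since the start of the scan is at most $\Delta C_p\,[\eta+\sigma^{-1}\ln_+(\rho/\rho_c)]$.*

*(b) The total area of all exotherms, with no cancellation against endotherms, satisfies*

$$\int_{T_a}^{T}\max\Big(-\frac{dT_f}{dT'},0\Big)dT'\ \le\ \eta+\frac{1-\phi(\xi)}{\sigma}\,\ln_+\frac{\rho}{\rho_0}. \tag{8}$$

Both parts follow from one inequality. It weighs the heating and cooling passages through each temperature against each other.

**Lemma 3.** *Let $\xi>0$, $0<p\le1$ and $Y_*=\xi/(p\rho)$, and put*

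$$K(Y)=m\big(\min\{\xi,\rho(Y_*-Y)\}\big)\,\mathbf 1_{Y<Y_*}-m(\xi+Y).$$

*Then*

$$\int_0^\infty Kw\,dY\ \ge\ -\frac{m(\xi)}{\sigma}\,[\ln\rho-\Lambda(p)]_+ .$$

*Proof.* The kernel $K$ is nonnegative below $Y_*$, negative above it, and $O(Y)$ at the origin. By (4),

$$\int_0^\infty Kw\,dY\ge Y_*w(Y_*)\int_0^\infty K\,\frac{dY}{Y}.$$

By (2), $m(v)\ge m(\xi)(v/\xi)^{\beta-1}$ for $v\le\xi$, and the reverse inequality holds for $v\ge\xi$. Substituting $Y=sY_*$, we get

$$\frac1{m(\xi)}\int_0^\infty K\frac{dY}{Y}\ge\int_{1-p}^1\Big[\Big(\frac{1-s}{p}\Big)^{\beta-1}-1\Big]\frac{ds}{s}+\int_0^\infty\Big[\mathbf 1_{s<1}-\Big(1+\frac{s}{p\rho}\Big)^{\beta-1}\Big]\frac{ds}{s}.$$

With $s=1-pv$, the first integral becomes $\int_0^1(v^{\beta-1}-1)\,p\,dv/(1-pv)$. This is the series in $\Lambda$.

The second integral equals $\gamma+\psi(1-\beta)-\ln(p\rho)$. To see this, rescale $s$ and use, as $\delta\downarrow0$,

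$$\int_0^\infty(1+v)^{\beta-1}v^{\delta-1}dv=\frac{\Gamma(\delta)\Gamma(1-\beta-\delta)}{\Gamma(1-\beta)}=\frac1\delta-\gamma-\psi(1-\beta)+O(\delta). \tag{9}$$

The two integrals add to $\Lambda(p)-\ln\rho$. Finally, $Y_*w(Y_*)\le1/\sigma$. ∎

**Proof of Theorem 1(a).** The quantity $T_f+D(\xi)$ is the $m$-weighted average of the history with the storage stage removed. Put $Z=\xi+\rho y_0$. We compare this history with an auxiliary one, whose temperature at backward time $y$ is $\Theta((Z-y)/\rho)$ for $y<Z$ and $\Theta(y-Z)$ for $y>Z$.

For $y<\xi$, (6) shows that the actual temperature is at least $\Theta(y_0+(\xi-y)/\rho)$, which is the auxiliary temperature. For $y>\xi$, the actual temperature is $\Theta(y_0+y-\xi)$. This exceeds both $T_a$ and, when $y>Z$, $\Theta(y-Z)$. The auxiliary temperature is below $T_a$ for $\xi<y<Z$.

The actual history is thus everywhere at least as hot as the auxiliary one. Therefore $T_f+D(\xi)\ge V(Z)$, where $V(Z)$ is the average of the auxiliary history and $V(0)=T_f^0$.

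The auxiliary history lies below the level $\Theta(Y)$ exactly when $(Z-\rho Y)_+<y<Z+Y$. Integrating over levels gives

$$V(Z)-T_f^0=\int_0^\infty\Big\{1-\phi\big((Z-\rho Y)_+\big)-\phi(Y)+\phi(Z+Y)\Big\}\,w\,dY. \tag{10}$$

The bracket vanishes at $Z=0$. Its derivative in $Z$ is the kernel $K$ of Lemma 3 with $p=1$ and $\xi$ replaced by $Z$. Hence

$$V'(Z)\ge-\sigma^{-1}m(Z)\ln_+(\rho/\rho_c),$$

and integration gives (7). The bound on the net heat follows from $T_f(T_a)=T_f^0+\eta-D(0)$ and $D(\xi)\le D(0)$. ∎

**Proof of Theorem 1(b).** Solving (1) along the scan and differentiating, we have

$$\frac{dT_f}{d\xi}=\int_{T_a}^Tm\big(\xi-\xi(T')\big)dT'-\int_{y_0}^\infty m(\xi+Y-y_0)\,w\,dY-D'(\xi). \tag{11}$$

Take $Y_*=Y(T)$. By (6), $\xi\le\rho(Y_*-y_0)$, so $p=\xi/(\rho Y_*)<1$. Also by (6), the argument of $m$ in the first integral is at most $\min\{\xi,\rho(Y_*-Y(T'))\}$. For $Y<y_0$ the minimum appearing in $K$ equals $\xi$. Since $-D'\ge0$, we obtain

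$$\frac{dT_f}{d\xi}\ge\int_0^\infty Kw\,dY-j(\xi),\qquad j(\xi)=\int_0^\infty\big[m(\xi+(Y-y_0)_+)-m(\xi+Y)\big]w\,dY .$$

Here $j\ge0$, and $\int_0^\infty j\,d\xi=\eta$ by (5). By Lemma 3, the negative part of $dT_f/d\xi$ is at most $j(\xi)+\sigma^{-1}m(\xi)\ln_+(\rho/\rho_0)$. Integration gives (8). ∎

#### 3. Line shape, and sharpness of the threshold

We now consider dark aging for a time $t_w>0$, far below the glass transition. Define

$$z=e^{\sigma(T-T_a)},\qquad W=\sigma q_ht_w,\qquad \epsilon=\frac{\Omega(T_a,T_f^0)}{\sigma q_h},\qquad B=\ln\frac{\rho}{\rho_c}.$$

The *deep storage limit* is $\epsilon\to0$, that is $\sigma(T_g-T_a)\to\infty$, with $\rho$, $W$ and $z$ fixed.

**Theorem 2.** *For every $\kappa\ge0$, in the deep storage limit and uniformly on bounded intervals of $z\ge1$,*

$$\epsilon^{-\beta}\frac{dT_f}{dT}\to\Psi(z)=\beta z\left[\int_1^z\frac{(z-v)^{\beta-1}}{v}dv-\int_0^\infty\frac{(z-1+W+u)^{\beta-1}}{u+1/\rho}du\right]. \tag{12}$$

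*The line shape $\Psi$ is strictly increasing in $W$. It is negative at $z=1$, where the aging in progress simply continues. Its further course is as follows.*

*(i) If $\rho<\rho_c$, then $\Psi$ has exactly one zero and is positive thereafter. No exotherm follows the endotherm.*

*(ii) If $\rho>\rho_c$, there is a finite $W_*\ge1+1/\rho$ such that $\Psi\le0$ everywhere for $W\le W_*$. For $W>W_*$, $\Psi$ has exactly two zeros $z_1<z_2$. There is a single endotherm on $(z_1,z_2)$, followed by an exotherm for all $z>z_2$. The crossover $z_2$ increases with $W$.*

*(iii) As $W\to\infty$, the endotherm has a maximum at*

$$T_p=T_a+\sigma^{-1}\big[\ln(s_pW)+o(1)\big], \tag{13}$$

*where $s_p$ is the unique positive root of $\beta s^{\beta-1}=(1+\beta s)(1+s)^{\beta-2}$. For $\beta=1/2$, $s_p=(\sqrt5-1)/2$. If $\rho>\rho_c$, the exotherm begins at*

$$T_\times=T_a+\sigma^{-1}\Big[\ln\frac{(1-\beta)\,W\ln W}{B}+o(1)\Big]. \tag{14}$$

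*(iv) If $\rho>\rho_c$, then for every $t_w$*

$$\lim_{z\to\infty}\ \lim_{\epsilon\to0}\ \frac{T_f^0-D(\xi)-T_f}{1-\phi(\xi+\rho y_0)}=\frac1\sigma\ln\frac\rho{\rho_c}.$$

*Thus both the threshold $\rho_c$ and the coefficient $1/\sigma$ in (7) are best possible.*

**Proof: the limit.** By Lemma 2, $T_f\le f(T)=T_f^0+o(1)$ throughout storage and over the part of the scan considered. The material time elapsed since cooling ended is therefore at most $C\epsilon$ for some constant $C$. Also $y_0\sim\epsilon/\rho$. Discarding the positive contribution of heating, and using (2) and (4), we find

$$T_f\ge f(T_a)-\frac1\sigma\int_0^\infty\frac{(u+C\epsilon)^\beta-u^\beta}{u+y_0}\,du=f(T_a)-O(\epsilon^\beta).$$

Hence $T_f\to T_f^0$ uniformly. It follows that $d\xi/dz\sim\epsilon$ uniformly, and that storage lasts a material time $\xi_a\sim\epsilon W$.

For dark aging, the last two terms of (11) combine to $-\int_{y_0}^\infty m(\xi+\xi_a+Y-y_0)\,w\,dY$. Substitute $Y-y_0=\epsilon u$ here, and $v=e^{\sigma(T'-T_a)}$ in the first term. We have $m(y)\sim\beta y^{\beta-1}$ and $w\sim1/(\sigma Y)$ at small argument, and both expressions are also upper bounds. Dominated convergence, together with $d\xi/dT\sim\sigma\epsilon z$, gives (12). Monotonicity in $W$ and $\Psi(1)<0$ are immediate.

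**Proof: behavior at large $z$.** Write $\Psi=\beta z(L-M)$, where $L$ and $M$ are the two integrals in (12). Put $W_1=W-1-1/\rho$ and $\zeta=z+W_1$. Rescaling $v$ by $z$ and expanding gives, for $z>1$,

$$L=z^{\beta-1}\Big[\ln z-\gamma-\psi(\beta)-\sum_{n\ge1}\frac{(1-\beta)_n}{n\,n!}z^{-n}\Big], \tag{15}$$

where $(\cdot)_n$ is the rising factorial. From (9),

$$M=\zeta^{\beta-1}\big[\ln(\rho\zeta)-\gamma-\psi(1-\beta)+O(1/\zeta)\big].$$

With $c=-\gamma-\psi(\beta)$ we therefore have, uniformly in $W$,

$$\Psi/\beta=z^\beta(\ln z+c)-z\,\zeta^{\beta-1}(\ln\zeta+c+B)+O(z^{\beta-1}). \tag{16}$$

At fixed $W$ this gives $\Psi/(\beta z^\beta)\to-B$ as $z\to\infty$.

**Proof of (i) and (ii).** Insert $y^{\beta-1}=\Gamma(1-\beta)^{-1}\int_0^\infty\lambda^{-\beta}e^{-\lambda y}d\lambda$ in $M$. Invert (15) term by term, using $\mathrm{Ei}(\lambda)=\gamma+\ln\lambda+\sum_{n\ge1}\lambda^n/(n\,n!)$. For $z>1$ the result is

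$$\Gamma(1-\beta)(L-M)=\int_0^\infty\lambda^{-\beta}e^{-\lambda z}S(\lambda)\,d\lambda,$$

$$S(\lambda)=\pi\cot\pi\beta-\mathrm{Ei}(\lambda)-e^{-\lambda W_1}E_1(\lambda/\rho),$$

where Ei and $E_1$ are the exponential integrals. We have $S(0+)=-B$ and $S(\infty)=-\infty$. Differentiation gives

$$e^{\lambda(W-1)}S'(\lambda)=W_1\,e^{\lambda/\rho}E_1(\lambda/\rho)-\frac{e^{\lambda W}-1}{\lambda}.$$

If $W_1\le0$, the right side is negative. If $W_1>0$, it decreases strictly from $+\infty$ to $-\infty$, because $e^xE_1(x)$ is decreasing and $(e^{\lambda W}-1)/\lambda$ is increasing. So $S$ either falls throughout, or rises and then falls. It changes sign once when $B<0$ and at most twice when $B>0$.

By Descartes' rule for Laplace integrals [14], the number of real zeros of such an integral, counted with multiplicity, is at most the number of sign changes of its density. Together with the signs of $\Psi$ at $z=1$ and at infinity, this proves (i).

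For $B>0$ it shows that $\Psi$ is either nowhere positive or has exactly two simple zeros. If $W_1\le0$, then $S<0$ and the first alternative holds. As $W$ grows, $\Psi$ increases strictly to $\beta zL$, which is positive for $z>1$. This proves (ii).

**Proof of (iii).** Put $z=sW$ in (16). Locally uniformly in $s>0$,

$$\frac{\Psi}{\beta W^\beta\ln W}\to h(s)=s^\beta-s(1+s)^{\beta-1}.$$

The function $h$ is positive and vanishes at $0$ and at $\infty$. With $x=s/(1+s)$, the equation $h'=0$ reads $\beta x^{\beta-1}+(1-\beta)x=1$. The left side is strictly convex, diverges at $x=0$, and equals 1 at $x=1$ with positive slope. There is thus exactly one root in $(0,1)$, which gives (13). For $\beta=1/2$ the equation reduces to $s^2+s=1$.

Next put $z=aW\ln W$ with $a$ fixed. Equation (16) gives $\Psi/(\beta z^\beta)\to(1-\beta)/a-B$. This changes from positive to negative at $a=(1-\beta)/B$. By (ii) the corresponding zero is $z_2$, which gives (14).

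**Proof of (iv).** Integrating (12) gives

$$T_f(T)-T_f(T_a)=\frac{\epsilon^\beta}{\sigma}\Big[\int_1^z\Psi(v)\frac{dv}{v}+o(1)\Big].$$

By (16) the integral is asymptotic to $-Bz^\beta$. Both $\eta$ and $D$ are $O(\epsilon^\beta)$ with constants independent of $z$, while $1-\phi(\xi+\rho y_0)\sim(\epsilon z)^\beta$. ∎

#### 4. Arrhenius and other clocks

Let $\Omega$ now be any positive rate that is nondecreasing in $T_f$. Let cooling start from equilibrium at $T_0$, and define $Y(T)$ by continuing the cooling to absolute zero. Set $\Theta=T_0$ for $Y>Y(T_0)$.

**Proposition 3.** *Suppose that $Y^{1-\nu}w(Y)$ is nonincreasing for temperatures below some $T_1\le T_0$, where $0<\nu<1-\beta$. If*

$$\rho\le\left[\frac{\sin\pi(\beta+\nu)}{\sin\pi\beta}\right]^{1/\nu}, \tag{17}$$

*then $T_f\ge T_f^0-D(\xi)-\int_{T_1}^{T_0}\phi(Y(T'))\,dT'$ throughout a scan up to $T_0$.*

*Proof.* Lemma 2 and the comparison leading to (10) are unchanged. The bracket in (10) is at least $-\phi(Y)$, which accounts for the levels above $T_1$.

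For the remaining levels, repeat the two replacements of Lemma 3 with $p=1$ and with $Y^{\nu-1}$ in place of $1/Y$. The derivative in $Z$ of their contribution is then at least a nonnegative multiple of

$$\int_0^{Z/\rho}(Z-\rho Y)^{\beta-1}Y^{\nu-1}dY-\int_0^\infty(Z+Y)^{\beta-1}Y^{\nu-1}dY=Z^{\beta+\nu-1}\,\Gamma(\nu)\left[\frac{\rho^{-\nu}\,\Gamma(\beta)}{\Gamma(\beta+\nu)}-\frac{\Gamma(1-\beta-\nu)}{\Gamma(1-\beta)}\right].$$

By the reflection formula, this is nonnegative under (17). ∎

The hypothesis can be checked on a cooling scan. Take $\Omega\propto\exp(-U_1/T-U_2/T_f)$, and suppose that the measured heat capacity $f'$ is nondecreasing in $T$ and lies in $[0,1]$ below $T_1$.

Then $a=(\ln Y')'=U_1/T^2+U_2f'/f^2$ satisfies $a'\ge-2a/T$. Hence $(1/a)'\le\nu$ with $\nu=2T_1/U_1$. Integration by parts gives $Y\ge Y'/a-\nu Y$. Therefore $(Y/Y')'=1-aY/Y'\le\nu$, which is the hypothesis.

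The added integral is negligible when $T_1$ lies in the equilibrium liquid. The threshold (17) tends to $\rho_c$ as $\nu\to0$. For $\beta=1/2$ and $\nu=0.05$ it equals 0.78.

## III. DISCUSSION

### A. Origin of the threshold

At a given point of the scan, fast modes have already relaxed at lower temperatures and now absorb heat. Slow modes still remember the cooling and release heat. A smaller $\beta$ gives more weight to the fast modes, and faster cooling leaves more heat in the slow ones. The two contributions balance at $\rho=\rho_c$.

Nonlinearity cannot lower this threshold. By Lemma 2 the clock runs no faster on heating than on cooling, and by Lemma 1 the cooling clock is log-convex. Both effects favor absorption. Equal cooling and heating rates are therefore marginal only for $\beta=1/2$.

### B. Sub-$T_g$ endotherms in selenide glasses

Chen et al. [1] suggested that the upward drift of the endotherm reflects an activation energy that grows with age. Equation (13) gives such a drift at constant $\sigma$, in agreement with the logarithmic law known from numerical work [7,8]. It also fixes the intercept, so a single scan determines $\sigma$ once $\beta$ is given.

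We take $T_a=25$°C, $q_h=3$°C/min and $\beta=1/2$, and identify the reported centroids with $T_p$. The first measurement on each glass then predicts the second.

| Glass | Input from [1] | $\sigma$ (K$^{-1}$) | Predicted | Reported [1] |
|---|---|---|---|---|
| Ge$_{16}$Se$_{84}$ | 100°C at 4 weeks | 0.12 | 121°C at 1 year | about 120°C |
| Ge$_{13}$As$_{13}$Se$_{74}$ | 100°C at 6 months | 0.15 | 112°C at 3 years | about 110°C |

This is only a consistency check. The reported temperatures are approximate, and the endotherm of the first glass lies fairly close to $T_g$.

### C. Pre-$T_g$ exotherms: quench or light

For set A, $\rho=1$, so $B=-0.72$, $0$ and $1.02$ for the three exponents tabulated above. The quench rate of set B was not reported. A rate of 5 to 50 K/s would give $\rho=10^2$ to $10^3$, and $B$ between about 4 and 8. For each exponent, set B would then be far above the threshold, while set A is below or near it.

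The endotherm of set A lies near 120°C after 8 years [1]. By (13), with $\beta=1/2$, this gives $\sigma\approx0.147$ K$^{-1}$ and $W\approx1.9\times10^6$. With these values, the zero of (16) places the onset of the exotherm at 125°C for $\rho=10^2$ and at 122°C for $\rho=10^3$. Chen et al. associate the heat release with the interval from 110°C to 160°C. The exotherm also requires $T_g$ to lie above this onset. That condition favors compositions around the $T_g$ maximum at 40% As, and the feature was found between 35% and 60% As.

The contrast between sets A and B is thus expected without light. Conversely, Theorem 1 holds for arbitrary $d_\lambda$, so light that merely accelerates relaxation cannot produce an exotherm in a glass with $\rho\le\rho_0$.

This suggests a direct test. One cools a sample with $\rho\le\rho_0$, ages it under illumination, and scans it. An exotherm of area larger than $\Delta C_p\eta$ would establish a process outside the model, such as NSPS or enthalpy stored by light. A quenched sample aged in the dark provides the complementary control.

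### D. Comparison with other observations, and limits of the result

Golovchak et al. [15] stored their samples in the dark, yet Chen et al. identify exotherms in those scans too. This also indicates that light is not required. Those samples were furnace cooled, and applying Theorem 1 to them needs their cooling rate and $\beta$.

Not everything in Ref. [1] follows from the model. By Theorem 2, the exotherm of a given quenched glass weakens with storage time. Chen et al. report no exotherm for quenched samples aged 3 weeks, and they find large differences between specimens at 40% As. Growth of the exotherm with age in identically quenched specimens would point to an additional process. Their Raman evidence for molecular demixing is independent of our argument, and we make no claim about the reversibility window.

Our bounds concern the total heat flow measured from the glass baseline. The non-reversing signal of modulated DSC has a frequency dependent term subtracted from it [16]. As an estimate only, treating the clock as constant over a period $2\pi/\omega$ lowers the apparent $\ln\rho_c$ by $\Gamma(\beta)\cos(\pi\beta/2)(\sigma q_h/\omega)^\beta$. This is about 0.4 for the settings of Ref. [1].

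The material time description is itself most reliable for small and moderate temperature changes [6,17]. Finally, we have not shown that $\rho_0$ in (8) is optimal. Theorem 2 confines the optimal value to the interval $[\rho_0,\rho_c]$.

## IV. CONCLUSIONS

In the nonlinear material time model, net heat release on reheating, beyond the small remainder $\Delta C_p\eta$, requires $q_c/q_h>\exp(\pi\cot\pi\beta)$. This holds for any nonlinearity and for any relaxation during storage, and the threshold is sharp.

For glasses stored far below $T_g$, the sub-$T_g$ endotherm and the pre-$T_g$ exotherm are two lobes of the single function (12). Their number, order and positions are given by Theorem 2.

Applied to As-Se glasses, these results show that the difference in cooling rate is sufficient to separate the two sets of Ref. [1]. They also identify an experiment in which an exotherm would be evidence of a light induced structural change.

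**References**

[1] Chen P, Boolchand P and Georgiev D G 2010 *J. Phys.: Condens. Matter* **22** 065104 (arXiv:0907.3236)

[2] Tool A Q 1946 *J. Am. Ceram. Soc.* **29** 240

[3] Narayanaswamy O S 1971 *J. Am. Ceram. Soc.* **54** 491

[4] DeBolt M A, Easteal A J, Macedo P B and Moynihan C T 1976 *J. Am. Ceram. Soc.* **59** 16

[5] Kovacs A J, Aklonis J J, Hutchinson J M and Ramos A R 1979 *J. Polym. Sci. Polym. Phys. Ed.* **17** 1097

[6] Dyre J C 2026 The material-time description of physical aging, arXiv:2612.46360

[7] Hodge I M and Berens A R 1982 *Macromolecules* **15** 762

[8] Hodge I M 1994 *J. Non-Cryst. Solids* **169** 211

[9] Primak W 1955 *Phys. Rev.* **100** 1677

[10] Gibbs M R J, Evetts J E and Leake J A 1983 *J. Mater. Sci.* **18** 278

[11] Yue Y Z, Jensen S L and Christiansen J deC 2002 *Appl. Phys. Lett.* **81** 2983

[12] Yue Y Z 2022 *J. Non-Cryst. Solids: X* **14** 100099

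[13] Phillips J C 1996 *Rep. Prog. Phys.* **59** 1133

[14] Pólya G and Szegő G 1976 *Problems and Theorems in Analysis II* (Berlin: Springer) Part V, chapter 1

[15] Golovchak R, Jain H, Shpotyuk O, Kozdras A, Saiter A and Saiter J M 2008 *Phys. Rev. B* **78** 014202

[16] Guo X, Mauro J C, Allan D C and Yue Y Z 2012 *J. Non-Cryst. Solids* **358** 1710

[17] Rykner A, Ladieu F and Hénot M 2026 Fast temperature up steps as a test of the Tool-Narayanaswamy formalism, arXiv:2607.15988

# Appendix I

**Convexity of the cooling curve (proof of Lemma 1).**

**Finitely many modes.** Take rates $\lambda_i$ with weights $g_i$, and put $\theta=\sigma+\kappa$. Define

$$k_i=\frac{\lambda_i\Omega}{q_c},\qquad c_i=\frac{du_i}{dT}=k_i(u_i-T),\qquad C=\sum_ig_ic_i,\qquad a=\sigma+\kappa C.$$

A dot denotes $-d/dT$, the direction of cooling. Then

$$\dot k_i=-ak_i,\qquad \dot c_i=k_i(1-c_i)-ac_i,$$

so the region $0\le c_i\le1$ is invariant. Put $e_i=-\dot c_i$, $E=\sum_ig_ie_i$ and $b=a^2-\kappa E$. Since $\dot a=-\kappa E$, one more differentiation gives

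$$\dot e_i=-(k_i+2a)e_i+c_i\,b,\qquad \dot b=\kappa\sum_ig_ik_ie_i-\kappa C\,b. \tag{A.1}$$

Along any solution, (A.1) is a linear system in $(e_i,b)$ with nonnegative off-diagonal coefficients. It therefore preserves $e_i\ge0$ and $b\ge0$.

Start at a temperature $T_n$ with the steady lags $u_i-T_n=1/(k_i+a)$. Such initial data exist by Brouwer's theorem, applied to $(T_f-T_n,a)\in[0,1/\sigma]\times[\sigma,\theta]$. They give $e_i=0$ and $b=a^2$. Hence $dC/dT=E\ge0$ at all lower temperatures. The cooling curve is thus convex, with slope in $[0,1]$.

**Passage to the limit.** Form $g_n$ from $g$ by rounding rates not exceeding $n$ up to multiples of $1/n$, and replacing larger rates by $n$. Then $\phi_n\to\phi$ locally uniformly, and $\phi_n(\xi)\le\phi(\xi)+e^{-\xi}$. Let $T_n\to\infty$.

Because $T_f\ge T$, the material time between $T'$ and $T$ is at least

$$y(T,T')=\frac{\Omega_0\,(e^{\theta T'}-e^{\theta T})}{\theta q_c}.$$

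The $n$th curve satisfies (3) with kernel $\phi_n$ and upper limit $T_n$, up to a remainder of at most $\sigma^{-1}\phi_n(y(T,T_n))$, which tends to zero. By (2), the integrands have a common integrable bound. The curves are therefore locally bounded, and they are 1-Lipschitz. The Arzelà–Ascoli theorem and dominated convergence give a solution of (3) that is convex with slope in $[0,1]$.

**Uniqueness.** Every solution satisfies $0\le f-T\le\int_T^\infty\phi(y(T,T'))\,dT'$. Suppose two solutions agree on $[T_*,\infty)$, where $T_*=\infty$ is allowed, and take $T<T_*$.

Split the argument of $\phi$ in (3) as $A_1+A_2$, where $A_1$ accumulates below $T_*$. Interpolate linearly between the two solutions. Then $\ln A_1$ changes at a rate of at most $\kappa\|f_1-f_2\|$, with the supremum norm taken over $[T,T_*)$. The right side of (3) therefore changes by at most

$$\kappa\,\|f_1-f_2\|\int_T^\infty\sup A_1\,m(A_1+A_2)\,dT',$$

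where the supremum is over the interpolation. The integrand is at most $2\phi(y(T,T')/2)$.

If $T_*=\infty$, the integral tends to zero as $T\to\infty$, by (2). If $T_*$ is finite, it tends to zero as $T\uparrow T_*$ by dominated convergence, since $A_1\to0$. Contraction gives agreement first at high temperature, and then on an interval below any finite $T_*$. The two solutions thus coincide. ∎
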